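\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the converse to the Hasse-Arf theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be an odd prime and let $G$ be a nonabelian group
which occurs as the Galois group of a finite totally
ramified extension of local fields of residue characteristic
$p$.  Elder and Keating proved that some such extension has
an upper ramification break which is not an integer.  We
give a short proof of their theorem.  The nonintegral break
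is produced by twisting an arbitrary totally ramified
extension by one explicit cocycle, so no classification of
$p$-groups is needed.
\end{abstract}

\section{Introduction}

Let $L/K$ be a finite totally ramified Galois extension of
local fields with group $G$.  Its upper ramification breaks
are rational numbers, and by the Hasse-Arf theorem they are
integers when $G$ is abelian.  Elder and Keating
\cite[Theorem~6.2]{EK} showed that in odd residue
characteristic $p$ no other group forces integrality: if a
nonabelian group occurs at all, then it occurs with a
nonintegral upper break.  An earlier converse, due to
Fesenko \cite{fes}, detects whether a given extension is
abelian from the breaks of its composita with abelian
extensions.  Elder \cite{p3} has determined the breaks of
the nonabelian extensions of degree $p^3$ in characteristic
$p$, and Inoue \cite{inoue} has extended the theorem of
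Elder and Keating to imperfect residue fields.

Our aim is to give a simpler proof of that theorem.  The
essential case is that of a $p$-group.  As in \cite{EK}, we
work in characteristic $p$ and pass to a smallest nonabelian
quotient.  At this point \cite{EK} classifies such quotients
into two infinite families, describes them through central
and fiber products with the Heisenberg group, computes the
breaks of a Heisenberg extension, and follows these breaks
through composita in three separate cases.  We replace all
of these steps by a single twist.  The quotient contains a
noncentral element $g$ of order $p$, and its commutator
subgroup is generated by a central element $w$ of order $p$.
We take any homomorphism $\rho$ which realizes the quotient
by a totally ramified extension, and change it to
\[\rho'(\sigma)=\rho(\sigma)g^{\alpha(\sigma)}w^{\beta(\sigma)},\]
where $\alpha$ and $\beta$ come from two Artin-Schreier
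equations.  These are so highly ramified that the last break
of $\rho'$ is that of $\beta$, which can be read off from
its equation.

Section~\ref{ram} lists the standard facts that we use.
Section~\ref{lift} lifts totally ramified extensions from a
quotient, and Section~\ref{group} finds the element $g$.
The twist is carried out in Section~\ref{pext}.  In
Section~\ref{Gext} we allow tame ramification and complete
the proof (Theorem~\ref{main}).  We then show that the base
field can be prescribed (Theorem~\ref{base}).

In what follows $p$ is an odd prime, and a local field is a
complete discretely valued field whose residue field is
perfect of characteristic $p$.  For a local field $K$ we
write $v_K$ for the normalized valuation, $\pi_K$ for a
uniformizer, and $\Gamma_K=\Gal(K^{sep}/K)$.  Homomorphisms
from $\Gamma_K$ are continuous, $G$ always denotes a finite
group, and $\wp(X)=X^p-X$.

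\section{Ramification in the absolute Galois group}
\label{ram}

Let $K$ be a local field.  In this section we express
ramification in terms of homomorphisms; the background is in
\cite[IV]{cl}.

For $u\ge0$ let $\Gamma_K^u$ be the upper ramification
subgroup of $\Gamma_K$, so that $\Gamma_K^0$ is the inertia
group.  Let $\rho:\Gamma_K\ra G$ be a homomorphism and let
$L$ be the fixed field of its kernel.  Then $\rho$
identifies $\Gal(L/K)^u$ with $\rho(\Gamma_K^u)$; in
particular $\rho(\Gamma_K^u)=1$ for large $u$.  Say that
$\rho$ is \emph{totally ramified} if $\rho(\Gamma_K^0)=G$,
and that $u$ is a \emph{break} of $\rho$ if
$\rho(\Gamma_K^{u+\epsilon})\ne\rho(\Gamma_K^u)$ for all
$\epsilon>0$.  Thus a totally ramified $\rho$ gives a
totally ramified $G$-extension $L/K$ whose upper breaks are
the breaks of $\rho$.

Let $N$ be a normal subgroup of $G$.  Clearly every break of
$\rho\bmod N$ is a break of $\rho$.  If $\rho\bmod N$ is
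totally ramified and $N\le\rho(\Gamma_K^0)$, then $\rho$ is
totally ramified.

When $K$ has characteristic $p$ we have the following
standard facts.
\begin{enumerate}[(A)]
\item Let $f\in K$ have valuation $-c<0$ with $p\nmid c$,
and let $\wp(x)=f$.  Then $\sigma\mapsto\sigma x-x$ is a
totally ramified homomorphism $\Gamma_K\ra\F_p$ with unique
break $c$, and $v_{K(x)}(x)=-c$.  Every totally ramified
homomorphism $\Gamma_K\ra\F_p$ arises in this way
\cite[III, (2.4), (2.5)]{FV}.
\item If $F/K$ is a ramified $C_p$-extension with break $b$,
then $\Gamma_K^u=\Gamma_F^{b+p(u-b)}$ for all $u>b$
\cite[IV, Propositions 2, 14, 15]{cl}.
\item We have $H^2(\Gamma_K,N)=0$ for every finite
$\Gamma_K$-module $N$ killed by $p$ \cite[II, \S2.2]{gc}.
Hence if $N$ is an elementary abelian normal $p$-subgroup of
$G$, every homomorphism $\Gamma_K\ra G/N$ lifts to $G$.
\end{enumerate}

\section{Totally ramified lifts in characteristic $p$}
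\label{lift}

The next lemma is a totally ramified form of a theorem of
Witt \cite{witt}.  It is also Corollary~3.2 of \cite{EK}.
We prove it by a central twist, which is the model for the
argument of Section~\ref{pext}.

\begin{lemma} \label{embed}
Let $K$ be a local field of characteristic $p$, and let $N$
be a normal subgroup of a $p$-group $G$.  Then every totally
ramified homomorphism $\Gamma_K\ra G/N$ has a totally
ramified lift to $G$.  In particular, taking $N=G$, there is
a totally ramified homomorphism $\Gamma_K\ra G$.
\end{lemma}

\begin{proof}
By induction on $|N|$ we may assume that $N$ is central of
order $p$.  By (C) there is a lift $\rho$.  Choose $c>0$
prime to $p$ with $\rho(\Gamma_K^c)=1$.  By (A) there is a
homomorphism $\alpha:\Gamma_K\ra N$ with break $c$.  The
pointwise product $\rho\alpha$ is again a lift.  It maps
$\Gamma_K^c$ onto $N$, so it is totally ramified.
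\end{proof}

\section{A noncentral element of order $p$} \label{group}

This section contains all that we need to know about
nonabelian $p$-groups.  The first observations in the proof
are also the starting point of the classification in
\cite[\S4]{EK}.

\begin{lemma} \label{element}
Every nonabelian $p$-group has a quotient $G$ for which
there are elements $g\in G$ and $w\in Z(G)$ of order $p$,
and a nonzero homomorphism $\lambda:G\ra\F_p$, such that
\begin{equation} \label{comm}
g\gamma=\gamma gw^{\lambda(\gamma)}
\quad\text{for all }\gamma\in G.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be a nonabelian quotient of least order.  The
quotient of $G$ by a central subgroup of order $p$ is
abelian, so every such subgroup equals $[G,G]$.  Hence
$[G,G]=\langle w\rangle$ is central of order $p$, and $Z(G)$
is cyclic.  The commutator $[s,t]=s^{-1}t^{-1}st$ is
therefore multiplicative in each variable.  Since $p$ is
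odd, for $s,t\in G$ we get
\[[s^p,t]=[s,t]^p=1,\qquad
(st)^p=s^pt^p[t,s]^{p(p-1)/2}=s^pt^p.\]
Choose $s,t$ which do not commute.  As $s^p$ and $t^p$ lie
in the cyclic $p$-group $Z(G)$, one is a power of the other,
say $s^p=t^{pj}$.  Then $g=st^{-j}$ satisfies $g^p=1$ and
$[g,t]\ne1$.  Define $\lambda$ by
$[g,\gamma]=w^{\lambda(\gamma)}$.
\end{proof}

\section{Nonintegral breaks for $p$-groups} \label{pext}

We now prove the theorem for $p$-groups, by twisting with a
cocycle whose values lie in $\langle g,w\rangle$.

\begin{theorem} \label{pgroup}
Let $K$ be a local field of characteristic $p$.  For every
nonabelian $p$-group $G$ there is a totally ramified
homomorphism $\Gamma_K\ra G$ with a nonintegral break.
\end{theorem}

\begin{proof}
By Lemma~\ref{embed} we may replace $G$ by a quotient, so we
may assume that $g,w,\lambda$ are as in Lemma~\ref{element}.
Lemma~\ref{embed} also provides a totally ramified
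$\rho:\Gamma_K\ra G$.  Set $\chi=\lambda\circ\rho$.  By (A)
there is a ramified $C_p$-extension $F=K(y)$, with break $b$
prime to $p$, such that
\[v_F(y)=-b,\qquad\sigma y=y+\chi(\sigma)
\quad(\sigma\in\Gamma_K).\]
Choose $n\ge1$ so large that $a=b+pn$ satisfies
$\rho(\Gamma_K^a)=1$.  Set $h=\pi_K^{-n}$ and choose
$x,z\in K^{sep}$ with
\begin{equation} \label{AS}
\wp(x)=2\wp(h)y,\qquad\wp(z)=\wp(h)y^2.
\end{equation}

We first construct the twist.  Applying $\sigma\in\Gamma_K$
to (\ref{AS}) gives
\[\wp(\sigma x)=\wp\bigl(x+2\chi(\sigma)h\bigr),\qquad
\wp(\sigma z)=\wp\bigl(z+\chi(\sigma)x+\chi(\sigma)^2h\bigr).\]
Hence there are continuous maps
$\alpha,\beta:\Gamma_K\ra\F_p$ such that
\begin{align*}
\sigma x&=x+2\chi(\sigma)h+\alpha(\sigma),\\
\sigma z&=z+\chi(\sigma)x+\chi(\sigma)^2h+\beta(\sigma).
\end{align*}
Using these formulas to expand $\sigma(\tau x)$ and
$\sigma(\tau z)$, we find that
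\[\alpha(\sigma\tau)=\alpha(\sigma)+\alpha(\tau),\qquad
\beta(\sigma\tau)=\beta(\sigma)+\beta(\tau)
+\alpha(\sigma)\chi(\tau).\]
Define
$\rho'(\sigma)=\rho(\sigma)g^{\alpha(\sigma)}w^{\beta(\sigma)}$.
Then $\rho'$ is a homomorphism, since (\ref{comm}) gives
\[\rho'(\sigma)\rho'(\tau)
=\rho(\sigma\tau)\,g^{\alpha(\sigma)+\alpha(\tau)}\,
w^{\beta(\sigma)+\beta(\tau)+\alpha(\sigma)\chi(\tau)}
=\rho'(\sigma\tau).\]

Next we compute its ramification.  On $\Gamma_F=\ker\chi$ we
have $\alpha(\sigma)=\sigma x-x$ and
$\beta(\sigma)=\sigma z-z$.  The right sides of (\ref{AS})
have valuations $-(p^2n+b)$ and $-(p^2n+2b)$ in $F$, and
these are prime to $p$.  By (A), the restrictions of
$\alpha$ and $\beta$ to $\Gamma_F$ have breaks $p^2n+b$ and
$p^2n+2b$.  Under (B) these correspond to $u=a$ and
$u=a+b/p$.  Since $\rho$ is trivial on $\Gamma_K^a$, we get
\[\rho'(\Gamma_K^u)=
\begin{cases}
\langle w\rangle&\text{if }a<u\le a+b/p,\\
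1&\text{if }u>a+b/p.
\end{cases}\]
Thus $a+b/p$ is a break of $\rho'$, and it is not an
integer.  Moreover $\alpha(\Gamma_K^a)=\F_p$, so
$\rho'(\Gamma_K^a)=\langle g,w\rangle$.  This subgroup is
normal by (\ref{comm}), and $\rho'$ agrees with $\rho$
modulo it.  Therefore $\rho'$ is totally ramified.
\end{proof}

\begin{remark}
Multiplying a solution of an embedding problem by a cocycle
is a classical device.  Central twists are used to control
the last break in \cite{pries} and \cite{GS}, for instance.
The numbers $b$, $a$, $a+b/p$ are the breaks of the
Heisenberg extensions in \cite[Proposition~5.2]{EK}.  Up to
a constant factor, our equation for $z$ is the case $t=1$ of
the equation obtained there by Artin-Schreier reduction.
Starting from (\ref{AS}) makes the reduction unnecessary.
\end{remark}

\section{Nonintegral breaks for arbitrary inertia groups}
\label{Gext}

Let $G$ be the group of a totally ramified Galois extension
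$L/K$ of local fields, with lower ramification subgroups
$G_i$.  Then $P=G_1$ is a normal Sylow $p$-subgroup, and
$G/P$ is cyclic, say of order $m$.  In this section we
reduce the theorem for $G$ to the theorem for $P$.

The following result is equivalent to Proposition~6.1 of
\cite{EK}, which is deduced there from results of Burnside
and Fesenko.  We prove it directly.

\begin{prop} \label{nilp}
If all upper breaks of $L/K$ are integers then $G$ is
nilpotent.
\end{prop}

\begin{proof}
Let $i>0$ be a lower break and let $u$ be the corresponding
upper break.  By hypothesis $u$ is an integer and $G^t$ is
constant on $j-1<t\le j$ for each integer $j\ge1$.  Hence
\[i=\int_0^u|G:G^t|\,dt=\sum_{j=1}^u|G:G^j|.\]
Each $G^j$ in the sum lies in $P$, so $m\mid i$.  Let $k$ be
the residue field.  By \cite[IV, Propositions 7 and 9]{cl}
there are embeddings $\theta_0:G/G_1\ra k^{\times}$ and
$\theta_i:G_i/G_{i+1}\ra k$ such that
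\[\theta_i(\sigma\tau\sigma^{-1})
=\theta_0(\sigma)^i\theta_i(\tau)
\quad(\sigma\in G,\ \tau\in G_i).\]
Since $\theta_0(\sigma)^m=1$ we get $[G,G_i]\le G_{i+1}$.
This inclusion is clear when $i=0$ or $i$ is not a lower
break.  So the $G_i$ form a central series for $G$.
\end{proof}

We can now prove the converse to the Hasse-Arf theorem.

\begin{theorem}[Elder-Keating] \label{main}
Suppose that the finite nonabelian group $G$ is the Galois
group of a totally ramified extension $E/F$ of local fields
of residue characteristic $p>2$.  Then some totally ramified
$G$-extension $L/K$ of local fields of residue
characteristic $p$ has a nonintegral upper ramification
break.
\end{theorem}

\begin{proof}
If $G$ is not nilpotent then $E/F$ itself has a nonintegral
upper break, by Proposition~\ref{nilp}.  Otherwise
$G\cong P\times C_m$ with $P$ a nonabelian $p$-group and
$p\nmid m$.  Let $K$ be any local field of characteristic
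$p$ which contains the group $\mu_m$ of $m$th roots of
unity.  Choose $\varpi$ with $\varpi^m=\pi_K$.  Then
$\kappa(\sigma)=\sigma\varpi/\varpi$ defines a totally
ramified homomorphism $\kappa:\Gamma_K\ra\mu_m$.  Let
$\rho:\Gamma_K\ra P$ be given by Theorem~\ref{pgroup}.  Then
$(\rho,\kappa):\Gamma_K\ra P\times\mu_m$ has a nonintegral
break, and it is totally ramified because $|P|$ and $m$ are
coprime.
\end{proof}

One more twist lets us prescribe the base field.  The
condition on $k$ below is necessary, because $\theta_0$
embeds $G/P$ in $k^{\times}$.  For the same reason it holds
for the residue field of $F$.  The passage to characteristic
$0$ is the one used in \cite{EK}.

\begin{theorem} \label{base}
Let $G$ be as in Theorem~\ref{main}, let $m$ be the
prime-to-$p$ part of $|G|$, and let $k$ be a perfect field
of characteristic $p$ containing $\mu_m$.  Then in
Theorem~\ref{main} one may take for $K$
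\begin{enumerate}[(a)]
\item any local field of characteristic $p$ with residue
field $k$, or
\item any local field of characteristic $0$ with residue
field $k$ and $v_K(p)$ sufficiently large.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The preceding proof covers nilpotent $G$.  For the other
groups it suffices, by Proposition~\ref{nilp}, to find any
totally ramified homomorphism $\Gamma_K\ra G$.  We show by
induction on $|P|$ that $\kappa$ has a totally ramified lift
to every extension $G$ of $\mu_m$ by a $p$-group $P$.

Suppose $P\ne1$, and let $N\le P$ be a minimal normal
subgroup of $G$.  Then $N\le Z(P)$ and $N$ is a simple
$\F_p[\mu_m]$-module.  By induction and (C), $\kappa$ has a
lift $\rho:\Gamma_K\ra G$ which is totally ramified modulo
$N$.  Since $N$ is simple, we may identify it with a finite
subfield $\F_q$ of $K$ in such a way that
$\nu\mapsto\rho(\tau)^{-1}\nu\rho(\tau)$ is multiplication
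by $\kappa(\tau)^{-c}$ for some integer $c$.  Set
$M=K(\varpi)$.  Changing $c$ modulo $m$, we may assume that
$c>0$, $p\nmid c$, and $\rho(\Gamma_M^c)=1$.

Let $x^q-x=\varpi^{-c}$ and set
$\alpha(\sigma)=\sigma x-\kappa(\sigma)^{-c}x\in\F_q=N$.
Then
$\alpha(\sigma\tau)=\kappa(\tau)^{-c}\alpha(\sigma)+\alpha(\tau)$,
so $\rho\alpha$ is a homomorphism which agrees with $\rho$
modulo $N$.  For $r\in\F_q^{\times}$ the restriction of
$\Tr_{\F_q/\F_p}(r\alpha)$ to $\Gamma_M$ is the homomorphism
attached by (A) to $r\varpi^{-c}\in M$, so it is nonzero on
$\Gamma_M^c$.  Hence $\rho\alpha$ maps
$\Gamma_M^c\le\Gamma_K^0$ onto $N$, and $\rho\alpha$ is
totally ramified.

(b) Let $K'=k((t))$.  By (a) there is a totally ramified
$\rho:\Gamma_{K'}\ra G$ with a nonintegral break.  Choose an
integer $e\ge1$ with $\rho(\Gamma_{K'}^e)=1$.  If
$v_K(p)\ge e$, Deligne's theorem
\cite[Th\'eor\`eme~2.8]{Del} gives an isomorphism
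$\Gamma_K/\Gamma_K^e\cong\Gamma_{K'}/\Gamma_{K'}^e$ which
preserves the upper filtrations.  Its composite with $\rho$
is totally ramified and has the same breaks as $\rho$.
\end{proof}

\begin{remark}
The assumption $p>2$ was used in Lemma~\ref{element}, and in
finding the breaks of the equations (\ref{AS}).
Theorem~\ref{pgroup} is false for $p=2$, since in
characteristic $2$ all upper breaks of a totally ramified
dihedral extension of degree $8$ are integers \cite{p3}.
\end{remark}

\end{document}
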